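# Backward stochastic equations without adaptedness: global solvability in dimension one and exact thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yong and Zhou solved backward stochastic Volterra integral equations (BSVIEs) with non-adapted generators under a size restriction on the Lipschitz constant in $z$. They left open whether such a restriction is necessary. We show that the answer depends on the dimension. Scalar equations are well posed for every Lipschitz constant and every horizon, and satisfy a comparison theorem. Systems need a restriction, and we compute the exact critical horizon, which is the same in all dimensions $n\ge2$ and in every $L^p$, $1<p<\infty$. The method also gives a necessary and sufficient condition for well-posedness of the scalar Delong–Imkeller equations with delay in $Z$. In particular, discrete delays need no smallness condition.

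## 1. Results

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)_{t\le T}$. All random variables are $\mathcal F_T$-measurable, and $E_t=E[\,\cdot\mid\mathcal F_t]$. Vectors and matrices carry Euclidean norms. Fix $1<p<\infty$ and put $p'=p/(p-1)$.

For an interval $I$ write $|Z|_I=(\int_I|Z_s|^2ds)^{1/2}$. Let $H^p(I)$ be the space of progressive $Z$ with $\|Z\|_{H^p}=\||Z|_I\|_p<\infty$.

### 1.1 Anticipating generators

Consider the $\mathbb R^n$-valued equation
$$Y(t)=\psi(t)+\int_t^Tg\big(t,s,Y(s),Z(t,s),Z(s,t)\big)ds-\int_t^TZ(t,s)dW_s,\qquad\text{a.e. }t\in[0,T].\tag{1}$$
Solutions are sought in the space $\mathcal H^p$ of jointly measurable pairs with $Y$ adapted, $Z(t,\cdot)\in H^p[t,T]$, and
$$\int_0^T\big(\|Y(t)\|_p^p+\|Z(t,\cdot)\|_{H^p[t,T]}^p\big)dt<\infty .$$
For $t<s$, the value $Z(s,t)$ is defined by $Y(s)=EY(s)+\int_0^sZ(s,t)dW_t$. These are Yong's M-solutions [Y].

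Put $\mathbb L^p=L^p([0,T]\times\Omega)$. We call (1) *well posed* if every $\psi\in\mathbb L^p$ gives a unique solution in $\mathcal H^p$ and the solution depends Lipschitz continuously on $\psi$.

**Assumption (A).** We have $g=g_0+g_1$, with both parts jointly measurable and $g_1$ progressive in $(s,\omega)$. No adaptedness is required of $g_0$, and $g_1=0$ is allowed. The process $\int_t^T|g(t,s,0,0,0)|ds$ belongs to $\mathbb L^p$. The Lipschitz coefficients are deterministic functions of $(t,s)$ and satisfy the following.

- In $z$, they are $\ell$ for $g_0$ and $\lambda$ for $g_1$, with $\sup_t\int_t^T(\ell^2+\lambda^2)ds<\infty$.
- In $y$, both parts have coefficient $L_y$, with $\int_0^T(\int_t^TL_y^{p'}ds)^{p-1}dt<\infty$.
- In the last variable, both have coefficient $L_{\hat z}$. Either $L_{\hat z}=0$, or $p\le2$ and $\sup_t\int_t^TL_{\hat z}^{p'+\varepsilon}ds<\infty$ for some $\varepsilon>0$.

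**Previous results.** The classical theory assumes $g_0=0$ [PP, Y]. To my knowledge, the best result for general anticipating generators is that of Wang, Yong and Zhou [WYZ, Theorem 3.1]. It requires
$$K_p^0\,\sup_t\Big(\int_t^T\ell(t,s)^2ds\Big)^{p/2}<1,$$
where $K_p^0$ depends on $p$ and $\lambda$, and $K_2^0\ge9$. They write that they believe a restriction is "somewhat necessary" but "can not provide satisfying evidence".

Generators of the product form $\eta\,b(s,z)$ with $b$ adapted correspond to forward–backward SDEs [WYZ, §5]. For scalar forward–backward SDEs, decoupling fields give results on long horizons [Z, MWZZ]. A general anticipating generator has no such finite-dimensional forward state.

**Theorem A (no restriction in dimension one).** *Let $n=1$ and assume (A). Then (1) is well posed.*

*Suppose moreover that $g\le g'$ both satisfy (A) with $L_{\hat z}=0$, that $g$ is nondecreasing in $y$, and that $\psi\le\psi'$. Then the solutions satisfy $Y\le Y'$.*

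Monotonicity in $y$ is also the usual hypothesis for comparison with adapted generators [WY].

For constants $\ell>0$ and $\lambda\ge0$ define
$$T_*(\ell,\lambda)=\int_0^1\frac{2x\,dx}{(\ell+\lambda x)^2}=\frac2{\lambda^2}\Big[\log\Big(1+\frac\lambda\ell\Big)-\frac\lambda{\ell+\lambda}\Big],\qquad T_*(\ell,0)=\frac1{\ell^2}.$$

**Theorem B (the exact horizon for systems).** *Let $n\ge2$.*

*(i) Assume (A). Suppose there is $r_0>0$ such that, for each $t$, some absolutely continuous $r:[t,T]\to[r_0,1]$ satisfies*
$$r(T)=1,\qquad 2rr'\ge\big(\ell(t,\cdot)+\lambda(t,\cdot)r\big)^2\quad\text{a.e.}\tag{2}$$
*Then (1) is well posed. This applies if $\ell,\lambda$ are constant and $T<T_*(\ell,\lambda)$. It also applies if $\lambda=0$ and $\sup_t\int_t^T\ell^2ds<1$.*

*(ii) Let $\ell>0$ and $\lambda\ge0$ be constants and let $T\ge T_*(\ell,\lambda)$. There is a generator with these constants, linear in $z$ and independent of $(t,y,\hat z)$, such that (1) has no solution for some $\psi\in\mathbb L^p$. If $T>T_*$, one can take $|\psi|\equiv1$, and the equation with $\psi=0$ has an infinite-dimensional space of bounded solutions.*

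### 1.2 Delayed generators

Let $\alpha$ be a probability measure on $[0,T]$. Put $Z_s=0$ for $s<0$ and $\mathbf Z_s(u)=Z_{s-u}$. By Fubini's theorem,
$$\int_0^T\|\mathbf Z_s\|^2_{L^2(\alpha)}ds\le|Z|_{[0,T]}^2 .$$
Consider the scalar equation
$$Y_t=\xi+\int_t^Tf(s,Y_s,\mathbf Z_s)ds-\int_t^TZ_sdW_s,\qquad \xi\in L^2.\tag{3}$$
Solutions have $Y$ continuous and adapted, $\sup|Y|\in L^2$, and $Z\in H^2$.

Fix $L\ge0$ and $K>0$. Call $f$ *admissible* if it is progressive, $f(\cdot,0,0)\in H^2$, and
$$|f(s,y,\mathbf z)-f(s,y',\mathbf z')|\le L|y-y'|+\sqrt K\,\|\mathbf z-\mathbf z'\|_{L^2(\alpha)}.$$

**Previous results.** Delong and Imkeller [DI] proved well-posedness for a small Lipschitz constant or a small horizon. For $L=0$ and $\alpha$ supported in $[0,\gamma]$, the proof of their Theorem 2.2 works when $eK\gamma<1$.

Later general Lipschitz results also need smallness [dRRZ, CN, CDMZ]. Arbitrary constants are known for the additive form $\int h(s-u,Z_{s-u})\alpha(du)$, which Fubini's theorem reduces to an equation without delay [DI, CN]. These papers also allow delay in $Y$. We do not, and [DI, §3] shows that one fixed delay in $Y$ can destroy well-posedness.

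Let $\dot\alpha$ be the density of the absolutely continuous part of $\alpha$, and put
$$\mathfrak h=\sqrt K\int_0^Te^{Lu}\sqrt{\dot\alpha(u)}\,du .$$

**Theorem C (the exact delay criterion).**

*(a) If $\mathfrak h<1$, then (3) has a unique solution for every admissible $f$ and every $\xi\in L^2$.*

*(b) If $\mathfrak h\ge1$, then (3) has no solution for some linear admissible $f$ and some $\xi\in L^2$.*

*(c) If $\mathfrak h>1$, then (3) has infinitely many solutions for some linear admissible $f$ and $\xi=0$.*

If $\alpha$ is singular, then $\mathfrak h=0$. Thus every Lipschitz generator $f(s,Y_s,Z_s,Z_{s-u_1},\dots,Z_{s-u_k})$ gives a uniquely solvable equation on every horizon.

### 1.3 The underlying principle

Below, a *martingale on $[a,b]$* means $M=M_a+\int_a^\cdot Z\,dW$ with $M_a\in L^p(\mathcal F_a)$ and $Z\in H^p[a,b]$. By the Burkholder–Davis–Gundy and Doob inequalities, we can fix $\beta_p$ such that
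$$\|Z\|_{H^p[a,b]}\le\beta_p\|M_b\|_p,\qquad\text{with }\beta_2=1.\tag{4}$$

A contraction argument needs a small Lipschitz constant on the whole of $[0,T]$. In dimension one, smallness on each piece of a partition suffices, even when the equation has no causal structure.

**Theorem D.** *Let $n=1$, let intervals $I_1,\dots,I_m$ partition $[0,T]$, and let $\kappa\beta_p<1$. Suppose $\Phi:H^p\to L^p$ satisfies*
$$|\Phi(Z)-\Phi(Z')|\le\kappa\sum_{k=1}^m|Z-Z'|_{I_k}\quad\text{a.s.}$$
*Then $y+\int_0^TZ\,dW=\Phi(Z)$ has a unique solution $(y,Z)\in\mathbb R\times H^p$. For $p=2$, the condition $\kappa<1$ cannot be relaxed.*

The allowed value of $\kappa$ does not depend on $m$.

## 2. Martingale inequalities

Fix $a=t_0\le\dots\le t_m=T$ and $\kappa\ge0$ with $\kappa\beta_p<1$. For a martingale $M$ on $[a,T]$ with integrand $Z$, put
$$I_k=[t_{k-1},t_k],\qquad A_k=\kappa\sum_{j\le k}|Z|_{I_j},\qquad c=(1-\kappa\beta_p)^{-1}.$$

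Integral bounds fit this form. Suppose $\ell\ge0$ is deterministic and $\int_a^T\ell^2\le\Lambda^2$. Take $\kappa=1/(2\beta_p)$ and a partition with $\int_{I_k}\ell^2\le\kappa^2$. This is possible with $m$ depending only on $p$ and $\Lambda$, and it gives
$$\int_a^{t_k}\ell|Z|\,ds\le A_k\qquad(0\le k\le m).\tag{5}$$

We will propagate a terminal bound backward to all intermediate times, and then estimate $Z$ by forward induction. The forward step works in every dimension.

**Lemma 1.** *If $\|M_{t_k}\|_p\le D+\|A_k\|_p$ for $0\le k\le m$, then $\|M_a\|_p+\|Z\|_{H^p}\le C(p,\kappa,m)D$.*

*Proof.* Put $x_k=\|Z\|_{H^p(I_k)}<\infty$. By (4), $x_k\le\beta_pD+\kappa\beta_p\sum_{j\le k}x_j$. Hence $x_k\le c\beta_p(D+\kappa\sum_{j<k}x_j)$, and induction bounds every $x_k$. The hypothesis with $k=0$ bounds $M_a$. ∎

The next lemma is where dimension one is used.

**Lemma 2.** *Let $M$ be a real martingale on $I=[a,b]$, and let $0\le\xi\in L^p$. If $M_b\le\xi+\kappa|Z|_I$, then $M_a\le c\,(E_a\xi^p)^{1/p}$.*

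*Proof.* Take $B\in\mathcal F_a$ with $B\subset\{M_a>0\}$, and let $\tau=\inf\{s\ge a:M_s\le0\}\wedge b$. The martingale $\widetilde M=1_BM_{\cdot\wedge\tau}$ has integrand $\widetilde Z=1_B1_{[a,\tau]}Z$. It satisfies the two-sided bound
$$0\le\widetilde M_b\le1_B\,\xi+\kappa|\widetilde Z|_I .$$
Indeed, on $B\cap\{\tau=b\}$ the lower bound follows from continuity and the upper bound is the hypothesis. Elsewhere $\widetilde M_b=0$.

By (4), $\|\widetilde M_b\|_p\le\|1_B\xi\|_p+\kappa\beta_p\|\widetilde M_b\|_p$. With Jensen's inequality this gives
$$E[1_BM_a^p]\le E\widetilde M_b^p\le c^pE[1_B\xi^p].$$
Since $B$ was arbitrary, the claim follows. ∎

**Proposition 3.** *Let $M$ be a real martingale on $[a,T]$, and let $0\le\xi\in L^p$.*

*(i) If $M_T\le\xi+A_m$, then $M_{t_k}\le c^{m-k}(E_{t_k}\xi^p)^{1/p}+A_k$ for all $k$.*

*(ii) If $|M_T|\le\xi+A_m$, then $\|M_a\|_p+\|Z\|_{H^p}\le C(p,\kappa,m)\|\xi\|_p$.*

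*Proof.* Put $\xi_k=c^{m-k}(E_{t_k}\xi^p)^{1/p}$. Assertion (i) holds for $k=m$. If it holds for $k$, then
$$M_{t_k}-A_{k-1}\le\xi_k+\kappa|Z|_{I_k}.$$
Since $A_{k-1}\in L^p(\mathcal F_{t_{k-1}})$, Lemma 2 applies to $M-A_{k-1}$ on $I_k$. It gives (i) for $k-1$.

For (ii), apply (i) to $M$ and $-M$, and then use Lemma 1 with $D=c^m\|\xi\|_p$. ∎

A vector martingale can also move perpendicularly to its current position. Condition (2) compensates for this motion. The function $r$ plays a role similar to the dominating ODEs of [MWZZ, HRT].

**Proposition 4.** *Let $\ell,\lambda\ge0$ be deterministic with $L^2(a,T)$-norms at most $\Lambda$. Let $r:[a,T]\to[r_0,1]$ be absolutely continuous, with $r_0>0$, $r(T)=1$ and $2rr'\ge(\ell+\lambda r)^2$.*

*Let $M$ be an $\mathbb R^n$-valued martingale on $[a,T]$, let $b$ be progressive with $|b|\le\lambda|Z|$, and put $X=M-\int_a^\cdot b\,ds$. If $0\le\xi\in L^p$ and*
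$$|X_T|\le\xi+\int_a^T\ell|Z|\,ds,$$
*then $\|M_a\|_p+\|Z\|_{H^p}\le C(p,\Lambda,r_0)\|\xi\|_p$.*

*Proof.* Put $V_s=r(s)|X_s|-\int_a^s\ell|Z|\,du$, so that $V_T\le\xi$. Where $V>0$ we have $X\ne0$. There, define
$$\sigma=X^\top Z/|X|,\qquad q=(|Z|^2-|\sigma|^2)^{1/2}.$$
By Itô's formula and $|Z|\le q+|\sigma|$, the process $V$ has diffusion coefficient $r\sigma$ and drift at least
$$r'|X|+\frac{rq^2}{2|X|}-(\ell+\lambda r)(q+|\sigma|).$$
The first two terms sum to at least $\sqrt{2rr'}\,q\ge(\ell+\lambda r)q$. So the drift is at least $-k|r\sigma|$, where $k=\lambda+\ell/r$. Consequently the drift of $V^p$ is at least
$$-pkV^{p-1}|r\sigma|+\frac{p(p-1)}2V^{p-2}|r\sigma|^2\ \ge\ -\frac{p\,k^2}{2(p-1)}V^p .$$

Fix $s$ and $\varepsilon>0$, and let $\tau=\inf\{u\ge s:V_u\le\varepsilon\}\wedge T$. On $\{V_s>\varepsilon\}$, the process
$$\exp\Big(\frac p{2(p-1)}\int_s^{u\wedge\tau}k^2\Big)V_{u\wedge\tau}^p,\qquad u\in[s,T],$$
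is a nonnegative local submartingale. It is dominated by $C\sup|X|^p\in L^1$, so it is a submartingale.

Since $V_\tau\le\varepsilon\vee\xi$, we get $E[V_s^p;V_s>\varepsilon]\le C(\varepsilon^p+E\xi^p)$. Letting $\varepsilon\downarrow0$ gives $\|V_s^+\|_p\le C\|\xi\|_p$. Finally,
$$|M_s|\le V_s^+/r_0+\int_a^s(\lambda+\ell/r_0)|Z|\,du .$$
Now (5) and Lemma 1 finish the proof. ∎

## 3. Proofs of Theorems D, A and B(i)

We use the method of continuation, familiar for forward–backward equations from [HP].

**Lemma 5.** *Let $J:\mathcal X\to\mathcal X'$ be an isomorphism of Banach spaces and let $G:\mathcal X\to\mathcal X'$ be Lipschitz. Suppose that*
$$\|x-x'\|\le C\|(J-\theta G)x-(J-\theta G)x'\|\qquad\text{for all }x,x'\text{ and all }\theta\in[0,1].$$
*Then $J-G$ is a bijection.*

*Proof.* Suppose $J-\theta G$ is bijective, as it is for $\theta=0$. Its inverse $R$ is $C$-Lipschitz. The equation $(J-\theta'G)x=v$ is equivalent to $x=R(v+(\theta'-\theta)Gx)$. The right side is a contraction when $|\theta'-\theta|\,C\operatorname{Lip}(G)<1$. Finitely many steps reach $\theta=1$. ∎

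**Proof of Theorem D.** Apply Lemma 5 with $J(y,Z)=y+\int_0^TZ\,dW$ and $G(y,Z)=\Phi(Z)$. The map $J$ is an isomorphism by martingale representation. The required estimate is Proposition 3(ii), applied to the difference of two martingales.

For sharpness take $p=2$, $\eta=\operatorname{sgn}W^1_T$ and $\Phi(Z)=\eta(1+|Z|_{[0,T]})$, so that $\kappa=m=1$. For a solution $M=y+\int Z\,dW$, the martingale $M^2-\langle M\rangle$ has terminal value at least $1$. Hence $M$ never vanishes, and $\eta=\operatorname{sgn}y$ is deterministic. This is a contradiction. ∎

**Proof of Theorems A and B(i).**

*Step 1: generators $g(t,s,z)$.* On $\mathcal H^p$ define
$$J(Y,Z)(t)=Y(t)+\int_t^TZ(t,s)dW_s,\qquad G(Y,Z)(t)=\int_t^Tg(t,s,Z(t,s))ds .$$
Martingale representation is a bounded linear map $L^p\to H^p$, so it acts on $L^p$ functions of the parameter $t$. It follows that $J:\mathcal H^p\to\mathbb L^p$ is an isomorphism. The map $G$ is Lipschitz by Cauchy–Schwarz.

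Take two elements $(Y,Z)$ and $(Y',Z')$ with difference $(\delta Y,\delta Z)$. Let $v$ be the difference of their images under $J-\theta G$. For a.e. $t$, consider the martingale $M=\delta Y(t)+\int_t^\cdot\delta Z(t,s)dW_s$ on $[t,T]$, and put
$$b_s=\theta\big[g_1(t,s,Z(t,s))-g_1(t,s,Z'(t,s))\big].$$
Then $b$ is progressive, $|b|\le\lambda|\delta Z|$, and
$$\Big|M_T-\int_t^Tb\,ds\Big|\le|v(t)|+\int_t^T\ell\,|\delta Z|\,ds .$$

If $n=1$, apply Proposition 3(ii) and (5) with coefficient $\ell+\lambda$. If $n\ge2$, apply Proposition 4. In both cases
$$\|\delta Y(t)\|_p+\|\delta Z(t,\cdot)\|_{H^p[t,T]}\le C\|v(t)\|_p,\tag{6}$$
with $C$ independent of $t$ and $\theta$. Integrating the $p$-th power in $t$ and using Lemma 5 gives existence and uniqueness.

*Step 2: general generators.* For adapted $y\in\mathbb L^p$, let $\hat z(s,\cdot)$ be the integrand representing $y(s)$. Put
$$Q_y(t)=\int_t^T\big(L_y(t,s)|y(s)|+L_{\hat z}(t,s)|\hat z(s,t)|\big)ds,\qquad\|y\|_{(\gamma)}^p=\int_0^Te^{\gamma pt}E|y(t)|^pdt .$$
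We claim that
$$\|Q_y\|_{(\gamma)}\le\varepsilon_\gamma\|y\|_{(\gamma)},\qquad\text{where }\varepsilon_\gamma\to0\text{ as }\gamma\to\infty.\tag{7}$$

For a kernel $k\ge0$, Hölder's inequality gives
$$e^{\gamma pt}\Big(\int_t^Tk(t,s)|u(s)|ds\Big)^p\le\Big(\int_t^Te^{-\gamma p'(s-t)}k(t,s)^{p'}ds\Big)^{p-1}\int_t^Te^{\gamma ps}|u(s)|^pds .$$
For $k=L_y$, the first factor on the right tends to zero in $L^1(dt)$ by dominated convergence. For $k=L_{\hat z}$, it tends to zero uniformly in $t$ by Hölder's inequality. If $L_{\hat z}\neq0$, then $p\le2$, so (4) gives
$$E\int_0^s|\hat z(s,t)|^pdt\le T^{1-p/2}\beta_p^p\,E|y(s)|^p .$$
Fubini's theorem now proves (7).

By (7), Step 1 applies to the frozen generator $g(t,s,y(s),\cdot\,,\hat z(s,t))$. Let $\Gamma y$ be the $Y$-component of its solution. The solution frozen at $y'$ also solves the equation frozen at $y$, with the free term changed by at most $2Q_{y-y'}$. Therefore (6) and (7) give
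$$\|\Gamma y-\Gamma y'\|_{(\gamma)}\le2C\varepsilon_\gamma\|y-y'\|_{(\gamma)} .$$

For large $\gamma$ this is a contraction, and its fixed points correspond exactly to solutions of (1). For two free terms, (6) holds with $|v|\le|\delta\psi|+2Q_{\delta Y}$. Absorbing the last term by (7) gives Lipschitz dependence on $\psi$.

*Step 3: comparison.* Let $n=1$, and first take generators as in Step 1 with $g\le g'$ and $\psi\le\psi'$. The difference martingale satisfies $M_T\le\int_t^T(\ell+\lambda)|\delta Z|ds$. Proposition 3(i) with $\xi=0$ and $k=0$ gives $Y(t)\le Y'(t)$.

In the general case, this shows that $\Gamma$ is order preserving and that $\Gamma Y'\le Y'$. Hence $Y=\lim_k\Gamma^kY'\le Y'$.

*Step 4: the special cases in B(i).* If $\lambda=0$, take $r(s)^2=1-\int_s^T\ell(t,u)^2du$. For constants with $T<T_*$, define $r$ by
$$\int_{r(s)}^1\frac{2x\,dx}{(\ell+\lambda x)^2}=T-s .$$
Both choices are bounded away from zero and give equality in (2). ∎

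## 4. Proof of Theorem B(ii)

It suffices to treat $n=2$, since further components can be given zero data. Identify $\mathbb R^2$ with $\mathbb C$, so that $z=(z^1,\dots,z^d)\in\mathbb C^d$. Let $\mathbf e_1=(1,0,\dots,0)$.

**The generator.** Put
$$F(x,w)=(\ell+\lambda x)w-\tfrac12xw^2 .$$
For $x\in(0,1]$, this increases in $w$ on $[0,\lambda+\ell/x]$, up to the maximum $(\ell+\lambda x)^2/(2x)$. For $R\in(0,\infty]$ set
$$w_R(x)=\min(R,\lambda+\ell/x),\qquad T_R=\int_0^1\frac{dx}{F(x,w_R(x))}.$$
We have $F(x,w_R(x))\ge\ell\min(R,\ell)/2$. Hence $T_R$ is finite and decreases to $T_\infty=T_*$ as $R\uparrow\infty$.

If $T>T_*$, choose a finite $R$ with $T_R<T$. If $T=T_*$, choose $R=\infty$. Put $t_0=T-T_R$, and define $r$ and $w$ by
$$\int_0^{r(s)}\frac{dx}{F(x,w_R(x))}=s-t_0,\qquad w(s)=w_R(r(s)).$$
Then
$$r(t_0)=0,\qquad r(T)=1,\qquad r'=F(r,w)>0 .$$
The function $w$ is bounded away from the endpoint $t_0$, and is bounded on all of $(t_0,T]$ if $R<\infty$. Define
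$$\Theta_s=\exp\Big(i\int_s^Tw\,dW^1\Big),\qquad g_0(s,z)=-i\ell\,\Theta_s\,z^1\,1_{\{s>t_0\}},\qquad g_1(z)=-i\lambda z^1 .$$
These have Lipschitz constants $\ell$ and $\lambda$.

**An identity for solutions.** Fix $t$, with $t>0$ if $R=\infty$, and put $a=t\vee t_0$. Given $Y(t)\in L^p(\mathcal F_t)$ and $Z=Z(t,\cdot)\in H^p[t,T]$, define on $[a,T]$
$$\varphi_s=\int_a^sw\,dW^1,\qquad X_s=Y(t)+\int_t^sZ\,dW+i\lambda\int_t^sZ^1du,\qquad P_s=-i\ell\int_a^se^{-i\varphi}Z^1du,$$
$$U=e^{-i\varphi}X,\qquad\zeta=e^{-i\varphi}Z-iwU\mathbf e_1,\qquad V=rU-P .$$
Equation (1) at time $t$ reads $X_T=\psi(t)+e^{i\varphi_T}P_T$. Equivalently,
$$V_T=\psi(t)/\Theta_a .\tag{8}$$

Itô's formula gives
$$dU=\zeta\,dW+\big[i(\lambda-w)\zeta^1+(\tfrac12w^2-\lambda w)U\big]ds,\qquad dP=(-i\ell\zeta^1+\ell wU)\,ds .$$
Since $r'=F(r,w)$, the terms in $U$ cancel in $dV$, leaving
$$dV=r\zeta\,dW+ih\,r\zeta^1ds,\qquad h=\lambda+\ell/r-w .\tag{9}$$

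Take $\psi(t)=\chi(t)\Theta_{t\vee t_0}$ with $\chi$ deterministic, and suppose (8) holds. Let $b\in[a,T]$ with $b>t_0$. On $[b,T]$ the function $h$ is real, deterministic and bounded. Therefore
$$D_s=\exp\Big(-i\int_b^sh\,dW^1+\tfrac12\int_b^sh^2du\Big)$$
is a bounded martingale.

By (9), $DV$ is a local martingale, and it is a martingale because $\sup|V|\in L^p$. Thus $V_b=E_b[D_T\chi(t)]=\chi(t)$. By continuity $V_a=\chi(t)$, that is,
$$r(a)X_a=\chi(t).\tag{10}$$

**Nonexistence.** If $T>T_*$, take $\chi\equiv1$. For every $t\in[0,t_0]$, identity (10) says $0=1$. Since $t_0>0$, there is no solution.

If $T=T_*$, then (10) forces $Y(t)=\chi(t)/r(t)$. Since $r(t)\to0$ as $t\downarrow0$, there is $\chi\in L^p(0,T)$ with $\chi/r\notin L^p(0,T)$. For this $\chi$ there is no solution in $\mathcal H^p$.

**Nonuniqueness.** Let $T>T_*$ and $t\le t_0$, so that $a=t_0$. Take $X=1$ and $Z=0$ on $[t,t_0]$. For $s>t_0$ take
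$$X_s=\exp\Big(i\varphi_s+\int_{t_0}^s(\tfrac12w^2-\lambda w)du\Big),\qquad Z_s=iw(s)X_s\mathbf e_1 .$$
These processes are bounded, and they satisfy $dX=Z\,dW+i\lambda Z^1ds$ and $\zeta=0$. By (9), $V_T=V_{t_0}=0$, so (8) holds with $\psi=0$.

Hence $(Y(t),Z(t,s))=\chi(t)(1,Z_s)$ solves the homogeneous equation for every bounded measurable $\chi$ supported in $[0,t_0]$. ∎

## 5. Proof of Theorem C

Put $\nu(du)=Ke^{2Lu}\alpha(du)$. Let $\dot\nu$ be the density of its absolutely continuous part, extended by zero. Then $\mathfrak h=\int\sqrt{\dot\nu}$.

For $z\in L^2(0,T)$, extended by zero, define the seminorms
$$N_\delta(z)=\int_\delta^T\Big(\int|z(s-u)|^2\nu(du)\Big)^{1/2}ds,\qquad N=N_0 .$$
The next lemma identifies $\mathfrak h$ as the size of $N$ on short intervals.

**Lemma 6.**

*(i) For every $\varepsilon>0$ there is $\delta>0$ such that $N(z)\le(\mathfrak h+\varepsilon)\|z\|_{L^2}$ whenever $z$ is supported in an interval of length $\delta$.*

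*(ii) If $z$ is supported in $[0,\delta]$ and $\delta<T/2$, then $N_\delta(z)\ge\mathfrak h_\delta\|z\|_{L^2}$, where $\mathfrak h_\delta=\int_\delta^{T-\delta}\sqrt{\dot\nu}$. Also $\mathfrak h_\delta\uparrow\mathfrak h$ as $\delta\downarrow0$.*

*Proof.* Normalize $\|z\|_{L^2}=1$.

(i) Given $\eta>0$, write $\nu=\dot\nu\,du+\nu_1+\nu_2$, where $\nu_1$ is carried by a compact Lebesgue-null set $S$ and $\nu_2$ has mass at most $\eta$. Let $z$ be supported in $[b,b+\delta]$. Then
$$\big\||z|^2*\dot\nu-\dot\nu(\cdot-b)\big\|_{L^1}\le\omega(\delta):=\sup_{0\le v\le\delta}\|\dot\nu(\cdot-v)-\dot\nu\|_{L^1},$$
and $|z|^2*\nu_1$ vanishes outside $S+[b,b+\delta]$. Subadditivity of the square root and Cauchy–Schwarz give
$$N(z)\le\mathfrak h+\sqrt{T\omega(\delta)}+\sqrt{\operatorname{Leb}(S+[0,\delta])\,\nu([0,T])}+\sqrt{T\eta}.$$
The two middle terms tend to zero with $\delta$. Choose $\eta$ first and then $\delta$.

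(ii) Discard the singular part of $\nu$, and apply Jensen's inequality to the probability measure $|z(v)|^2dv$:
$$N_\delta(z)\ge\int_0^\delta|z(v)|^2\int_\delta^T\sqrt{\dot\nu(s-v)}\,ds\,dv\ge\mathfrak h_\delta .$$
The convergence of $\mathfrak h_\delta$ is monotone convergence. ∎

### Proof of (a)

By Lemma 6(i) and the triangle inequality, there are a partition and $\kappa<1$ with
$$N(z)\le\kappa\sum_k|z|_{I_k}\qquad\text{for all }z.\tag{11}$$

To $x=(y,\mu,Z)\in\mathbb R\times H^2\times H^2$ associate $Y=y-\int_0^\cdot\mu\,ds+\int_0^\cdot Z\,dW$. Define maps into $L^2\times H^2$ by
$$Jx=(Y_T,\mu),\qquad Gx=\big(0,f(\cdot,Y,\mathbf Z)\big).$$
Then $J$ is an isomorphism, $G$ is Lipschitz, and (3) is the equation $(J-G)x=(\xi,0)$.

Let $(\delta\xi,\chi)$ be the difference of the images of two points under $J-\theta G$. The Lipschitz condition lets us write
$$\delta\mu=\chi+\gamma\,\delta Y+\rho,\qquad|\gamma|\le L,\qquad|\rho_s|\le\sqrt K\|\delta\mathbf Z_s\|_{L^2(\alpha)},$$
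with $\gamma$ and $\rho$ progressive. With $D_s=\exp\int_0^s\gamma\,du$, the product rule gives
$$D_t\,\delta Y_t=\delta y-\int_0^tD(\chi+\rho)\,ds+\int_0^tD\,\delta Z\,dW .\tag{12}$$

Since $D_s\le e^{Lu}D_{s-u}$ for $0\le u\le s$, we have $\int_0^TD|\rho|\,ds\le N(D\,\delta Z)$. Hence
$$\Big|\delta y+\int_0^TD\,\delta Z\,dW\Big|\le e^{LT}\Big(|\delta\xi|+\int_0^T|\chi|ds\Big)+N(D\,\delta Z).$$
Now (11), Proposition 3(ii) and $D\ge e^{-LT}$ give
$$|\delta y|+\|\delta Z\|_{H^2}\le C(\|\delta\xi\|_2+\|\chi\|_{H^2}).$$
By (12), the same bound holds for $\|\sup|\delta Y|\|_2$, and therefore for $\|\delta\mu\|_{H^2}$. The constants do not depend on $\theta$, so Lemma 5 proves (a). ∎

### A construction for (b) and (c)

Let $k$ be a progressive process with values in the unit ball of $L^2(\nu;\mathbb R^d)$. The linear generator
$$f(s,y,\mathbf z)=Ly+\langle k_s,e^{-L\,\cdot}\mathbf z\rangle_{L^2(\nu)}$$
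is admissible. Replace $(Y_s,Z_s)$ by $e^{Ls}(Y_s,Z_s)$. Solutions of (3) then correspond bijectively to solutions $(y,Z)\in\mathbb R\times H^2$ of
$$S_k(y,Z):=y+\int_0^TZ\,dW-\int_0^T\langle k_s,\mathbf Z_s\rangle_{L^2(\nu)}ds=e^{LT}\xi .$$
The map $S_k:\mathbb R\times H^2\to L^2$ is bounded and linear.

Fix $\delta<T/2$ with $\mathfrak h_\delta>0$. For $s\in[\delta/2,\delta)$ put
$$v(s)=\int_{\delta/2}^s\frac{du}{\delta-u},\qquad B_{v(s)}=\int_{\delta/2}^s\frac{dW^1_u}{\sqrt{\delta-u}} .$$
Then $(B_v)_{v\ge0}$ is a Brownian motion that is $\mathcal F_\delta$-measurable and independent of $\mathcal F_{\delta/2}$.

For an integrable stopping time $\tau\ge1$ of $B$, put
$$Z_s=(\delta-s)^{-1/2}\,1_{\{\delta/2\le s<\delta,\ v(s)\le\tau\}}\,\mathbf e_1 .$$
Then $Z\in H^2$, $\int_0^TZ\,dW=B_\tau$ and $|Z|_{[0,T]}^2=\tau$.

Let $\zeta$ be any $\mathcal F_\delta$-measurable variable with $|\zeta|\le\mathfrak h_\delta\sqrt\tau$. With $0/0=0$, define
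$$k_s=1_{\{s>\delta\}}\frac\zeta{N_\delta(Z)}\,\frac{\mathbf Z_s}{\|\mathbf Z_s\|_{L^2(\nu)}} .$$
This process is progressive, since it vanishes up to time $\delta$ and is determined by $\mathcal F_\delta$. It has norm at most one by Lemma 6(ii). By construction,
$$S_k(0,Z)=B_\tau-\zeta .\tag{13}$$

We apply this with square-root stopping times, as studied by Shepp [S] and used by Davis [D] for sharp martingale inequalities.

### Proof of (c)

Choose $\delta$ with $c:=\mathfrak h_\delta>1$, and let $\tau=\inf\{v\ge1:|B_v|\le c\sqrt v\}$. For $u\ge1$ we have $B_{\tau\wedge u}^2\ge c^2(\tau\wedge u-1)$. Taking expectations and letting $u\to\infty$ gives $E\tau\le c^2/(c^2-1)$.

We may therefore take $\zeta=B_\tau$ in (13). Then $(0,Z)$ is a nonzero element of the kernel of $S_k$, and all its multiples give solutions with $\xi=0$. ∎

### Proof of (b)

Decreasing $K$ shrinks the admissible class, so we may assume $\mathfrak h=1$.

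For all large $j$, perform the construction with $\delta_j=2^{-j}T$, and call the resulting Brownian motion $B^j$. Put
$$c_j=\min(\mathfrak h_{\delta_j},1-1/j),\qquad\tau_j=\inf\{v\ge1:|B^j_v|\ge c_j\sqrt v\},\qquad\zeta_j=c_j\sqrt{\tau_j}\,\operatorname{sgn}B^j_{\tau_j}.$$
Then $c_j<1$ and $c_j\to1$.

For $u\ge1$ we have $(B^j_{\tau_j\wedge u})^2\le(B^j_1)^2+c_j^2(\tau_j\wedge u)$, so $E\tau_j\le1/(1-c_j^2)$. Since $|B^j_{\tau_j}|\ge|\zeta_j|$ and the signs agree,
$$E(B^j_{\tau_j}-\zeta_j)^2\le E\big[(B^j_{\tau_j})^2-\zeta_j^2\big]=(1-c_j^2)E\tau_j .\tag{14}$$
Let $Z^j$ and $k^j$ be the corresponding processes.

We combine the $k^j$ into one generator. Choose events $C_j$ of probability $2^{-j}$, each determined by the increments of $W$ on $[\delta_j/4,\delta_j/2]$. They are independent. The events
$$\Omega_j=C_j\setminus\bigcup_{i>j}C_i\in\mathcal F_{\delta_j/2}$$
are therefore disjoint and have positive probability, and $\Omega_j$ is independent of $B^j$.

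Put $k=\sum_j1_{\Omega_j}k^j$ and $x_j=(0,1_{\Omega_j}Z^j)\ne0$. The process $k$ is progressive with norm at most one. By (13) and (14),
$$\|S_kx_j\|_2^2\le(1-c_j^2)\|x_j\|^2 .$$
So $S_k$ is not bounded below.

For $0\le\theta<1$, the operator $S_{\theta k}$ is invertible by Lemma 6(i) and Theorem D. Also $S_{\theta k}\to S_k$ in norm as $\theta\uparrow1$.

Suppose $S_k$ were onto. Then $S_k^*$ would be bounded below by some $\varepsilon>0$. For $\theta$ near $1$ this gives
$$\|S_{\theta k}^{-1}\|=\|(S_{\theta k}^*)^{-1}\|\le2/\varepsilon .$$
Letting $\theta\uparrow1$ shows that $S_k$ is bounded below, a contradiction. Hence $S_k$ is not onto, which proves (b). ∎

## 6. Complements

**Future values of the solution.** Peng and Yang [PY] allow future values of $(Y,Z)$ in the generator, subject to an adaptedness condition. For Volterra equations, [WYZ, Theorem 4.1] removes that condition when the generator does not depend on $Z$.

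For $n=1$, Steps 1 and 2 of Section 3 use the Lipschitz bounds only after integration in $s$. They therefore also prove well-posedness for every uniformly Lipschitz generator
$$g\big(t,s,Y(s),Y(s+\delta),Z(t,s),Z(t,s+\delta)\big)$$
with values prescribed beyond $T$, provided its integral at $(Y,Z)=0$ lies in $\mathbb L^p$. No adaptedness or size condition is needed.

**Theorem C is special to dimension one.** Take the example of Section 4 with $\lambda=0$ on a horizon $u>\ell^{-2}$. On $[0,2u]$, the generator $1_{\{s>u\}}g_0(s-u,Z_{s-u})$ is adapted and has one fixed delay. The nonzero homogeneous solution of Section 4, with $Z$ extended by zero, shows that uniqueness fails for this two-dimensional system.

**Theorem A does not extend to quadratic growth.** For adapted scalar quadratic equations, bounded data give a solution [K]. This fails without adaptedness.

Take $\eta=\operatorname{sgn}W^1_T$, $\psi=\eta$ and $g=\eta|z|^2$. If (1) held at some $t<T$, then $M=Y(t)+\int_t^\cdot Z(t,s)dW_s$ would satisfy $M_T=\eta(1+\langle M\rangle_T)$. The positive local martingale $e^{-2\langle M\rangle}\cosh(2M)$ is a supermartingale with terminal value at least $e^2/2$. It therefore stays above $1$, so $M$ never vanishes. Then $\eta=\operatorname{sgn}Y(t)$ is $\mathcal F_t$-measurable, which is false.
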